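\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{etoolbox}
\patchcmd{\thebibliography}{\section*}{\section}{}{}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathcal S}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathtt i}
\newcommand{\A}{\widehat A}
\newcommand{\1}{\mathbf 1}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Moving cells give a short proof that the rescaled Whittaker driven SDEs converge to the additive stochastic heat equation}
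\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that the Whittaker driven SDEs, rescaled along their characteristics, converge in distribution to the additive stochastic heat equation in $C(\R_+,\S'(\R^2))$. The main difficulty in the original proof is the rounding of a diverging characteristic to the lattice. We show that the rounding enters the covariance only through an orthogonal projection, which depends on the time when the noise is created and not on the time of observation. Tightness then follows from Plancherel's identity and the fact that a projection is a contraction.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}
This paper concerns the large-scale behavior of the linear stochastic differential equations (SDEs)
\begin{equation}\label{sde}
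\d\xi_t(x)=\sum_y A_{x,y}\,\xi_t(y)\,\d t+\sqrt v\,\d B_t(x),
\end{equation}
where $x$ ranges over a two-dimensional lattice and the $B(x)$ are independent Brownian motions. Borodin, Corwin and Toninelli \cite{BCT} derived such a system as the $q\to1$ fluctuation limit of the $q$-Whittaker driven particle system of \cite{CT}. The matrix $A$ is translation invariant and has zero row sums. It is not symmetric, and its off-diagonal entries take both signs.

\paragraph{The anisotropic Kardar--Parisi--Zhang class.}
The particle system describes a growing surface and is expected to belong to the anisotropic Kardar--Parisi--Zhang class. Wolf \cite{Wolf} predicted that the nonlinearity is irrelevant in this class, so that the fluctuations on large scales are those of the additive stochastic heat equation. For \eqref{sde} in infinite volume, the field to consider is
\begin{equation}\label{field}
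X^\delta_t(z)=\xi_{t/\delta}\big(\lfloor\delta^{-1}Ut+\delta^{-1/2}V^{-1}z\rfloor\big),\qquad z\in\R^2,
\end{equation}
where the vector $U$ and the matrix $V$ are determined by $A$. In \cite{BCT}, the prediction is confirmed for the covariances as $\delta\to0+$, and convergence as a process is left aside.

\paragraph{Convergence at the process level.}
Chen \cite[Theorem~3.1]{Chen} proved that $X^\delta$ converges in distribution in $C(\R_+,\S'(\R^2))$. That proof compares \eqref{field} with an interpolated field from which the floor function has been removed. Since the characteristic $\delta^{-1}Ut$ diverges, the difference oscillates rapidly in $t$. It is controlled by a semi-discrete integration by parts, a decomposition into several stochastic integrals, and the factorization method for stochastic convolutions. The journal version of \cite{Chen} also obtains tightness by bounding these oscillations, and it includes extensions to other dimensions. We are not aware of a different proof. The later paper \cite{Chen2} treats another system of SDEs, indexed by a triangular array.

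\paragraph{Main theorem.}
We reprove Chen's theorem, stated below as Theorem~\ref{thm:main}, without removing the floor function. At each time, the field \eqref{field} is constant on the cells of a tiling of the plane, and this tiling moves rigidly. Convolution with a lattice kernel commutes with the motion. This gives two exact formulas: for $s\le t$,
\begin{align*}
\E[X^\delta_t(\phi)]&=X^\delta_0(S^\delta_t\phi),\\
\Cov[X^\delta_s(\phi);X^\delta_t(\psi)]&=v\det V\int_0^s\big(\Pi^\delta_rS^\delta_{s-r}\phi,\;\Pi^\delta_rS^\delta_{t-r}\psi\big)_{L_2}\,\d r.
\end{align*}
Here $S^\delta_t$ is a Fourier multiplier that converges to the heat semigroup, and $\Pi^\delta_r$ averages a function over the cells at time $r$. All the rapid oscillation is contained in $\Pi^\delta_r$. This operator does not depend on $s$ or $t$, so it factors out of time increments, and then we only need that its norm is one.

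The scaling is due to \cite{BCT}. From \cite{Chen} we keep the outer scheme: the splitting into deterministic and stochastic parts, the criteria of Mitoma and Kolmogorov, and the Banach--Steinhaus theorem for the initial data. The moving cells also appear there, in the proof of the integration by parts formula. Letting a semigroup act on the test function is classical \cite{HS,Walsh}, and so is the use of cell averages in lattice approximations of stochastic heat equations \cite{Funaki,Gyongy,JKM}. Our contribution is the pair of formulas above, which replaces the oscillation estimates. No result of \cite{BCT} or \cite{Chen} is used in the proof.

\paragraph{Conventions and quoted results.}
We write $\S$ for the real Schwartz space on $\R^2$ and $\S'$ for its strong dual. Path spaces carry the topology of locally uniform convergence. The inner product and norm of $L_2(\R^2)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $P_t=e^{t\Delta/2}$ is the heat semigroup. Besides elementary Fourier analysis, we use three general results.
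\begin{description}
\item[(K)] \emph{Kolmogorov's criteria} \cite[Theorems~I.2.1 and~XIII.1.8]{RY}, applied to fourth moments. Let $Z$ be a centered real Gaussian process with $Z_0=0$ and $\E|Z_t-Z_s|^2\le K_T|t-s|$ for $s,t\le T$ and every $T$. Then $Z$ has a continuous version, and $\E\sup_{t\le T}|Z_t|<\infty$. A family of such continuous processes with common constants $K_T$ is tight in $C(\R_+,\R)$.
\item[(BS)] \emph{The Banach--Steinhaus theorem} \cite[Chapters~33--34]{Treves}. If $\nu_n\in\S'$ and $\nu_n(\phi)\to\nu(\phi)$ for all $\phi\in\S$, then $\nu\in\S'$ and $\nu_n\to\nu$ strongly. Moreover, $\nu_n(\phi_n)\to\nu(\phi)$ whenever $\phi_n\to\phi$ in $\S$. In particular, weakly continuous paths in $\S'$ are continuous.
\item[(M)] \emph{Mitoma's theorem} \cite[Theorems~3.1 and~5.3]{Mitoma}; see \cite[Theorem~1.8]{FM} for a statement on the half-line. Let $X^n$ be processes with paths in $C(\R_+,\S')$. Suppose that $\{X^n(\phi)\}_n$ is tight in $C(\R_+,\R)$ for each $\phi\in\S$, and that every vector $(X^n_{t_1}(\phi_1),\dots,X^n_{t_m}(\phi_m))$ converges in law. Then $X^n$ converges in distribution in $C(\R_+,\S')$.
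\end{description}

\paragraph{Organization of this paper.}
Section~\ref{sec:lattice} defines the lattice process. Section~\ref{sec:setup} states the theorem and reduces it to the results of the next three sections. These treat the stochastic parts (Section~\ref{sec:noise}), the deterministic parts (Section~\ref{sec:drift}), and the limiting equation (Section~\ref{sec:limit}). Section~\ref{sec:notation} lists the notation.

\section{Fourier representation of the lattice process}\label{sec:lattice}
Let $A_{x,y}=a(x-y)$ for a function $a:\Z^2\to\R$, and put $\A(k)=\sum_xa(x)e^{-\i\langle k,x\rangle}$.

\begin{ass}[Coefficients]\label{ass}
We have $v\in(0,\infty)$, and the following conditions hold.
\begin{enumerate}
\item[(1)] $\sum_x|x|^n|a(x)|<\infty$ for every $n\ge0$.
\item[(2)] $\A(0)=0$.
\item[(3)] $2\,\mathrm{Re}\,\A(k)=\langle k,Qk\rangle+\mathcal O(|k|^3)$ as $k\to0$, for a symmetric, strictly negative definite matrix $Q$.
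\item[(4)] $\mathrm{Re}\,\A(k)\le0$ for all $k$.
\end{enumerate}
\end{ass}

These conditions are implied by those of \cite[Assumption~2.2]{Chen}, which cover the Whittaker driven SDEs. There, in addition, $a$ has finite support and $\mathrm{Re}\,\A$ vanishes on $\T^2=[-\pi,\pi]^2$ only at the origin. We need neither property.

Set $U=\i\nabla\A(0)$ and let $V=\sqrt{-Q^{-1}}$ be the positive definite square root. Conditions (2) and (3) and a Taylor expansion of $\A$ give
\begin{equation}\label{moments}
\sum_xa(x)=0,\qquad\sum_xa(x)\,x=U,\qquad\sum_xa(x)\langle k,Vx\rangle^2=|k|^2 .
\end{equation}
The kernel of $e^{tA}$ is
\[
p_t(x)=\frac1{(2\pi)^2}\int_{\T^2}e^{t\A(k)}e^{\i\langle k,x\rangle}\,\d k,\qquad x\in\Z^2.
\]
It is real because $\A(-k)=\overline{\A(k)}$, and summable because $\A$ is smooth and periodic. We have $\sum_xp_t(x)e^{-\i\langle k,x\rangle}=e^{t\A(k)}$, and $\|p_t\|_{\ell_2}\le1$ by (4).

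Given $\mu\in\ell_1(\Z^2)$ with Fourier transform $\widehat\mu(k)=\sum_x\mu(x)e^{-\i\langle k,x\rangle}$, let $\xi$ be the real Gaussian process on $\R_+\times\Z^2$, continuous in time, such that for $s\le t$,
\begin{align}
\E[\xi_t(x)]&=\frac1{(2\pi)^2}\int_{\T^2}e^{t\A(k)}e^{\i\langle k,x\rangle}\widehat\mu(k)\,\d k=\sum_wp_t(x-w)\mu(w),\label{mean}\\
\Cov[\xi_s(x);\xi_t(y)]&=\frac v{(2\pi)^2}\int_0^s\!\int_{\T^2}e^{(s-r)\A(k)+(t-r)\A(-k)}e^{\i\langle k,x-y\rangle}\,\d k\,\d r\notag\\
&=v\int_0^s\sum_wp_{s-r}(x-w)\,p_{t-r}(y-w)\,\d r.\label{cov}
\end{align}
The Fourier integrals define the process in Chen's theorem, which arises as the infinite-volume limit of \eqref{sde} on tori \cite[Proposition~2.6]{Chen}. The sums follow from them by Parseval's identity.

\begin{lem}\label{lem:growth}
The process $\xi$ exists. Almost surely, $\sup_{t\le T}\sup_x(1+|x|)^{-3}|\xi_t(x)|<\infty$ for all $T$.
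\end{lem}
\begin{proof}
The mean \eqref{mean} is continuous in $t$ and bounded by $\|\mu\|_{\ell_1}$. The kernel \eqref{cov} is the inner product in $L_2(\R_+\times\Z^2)$ of the functions $(r,w)\mapsto\sqrt v\,\1_{[0,t]}(r)p_{t-r}(x-w)$, so it is the covariance of a centered Gaussian process $\zeta$. We will twice use the inequality
\begin{equation}\label{exp}
|e^{t\lambda}-e^{s\lambda}|\le|t-s|\,|\lambda|,\qquad s,t\ge0,\quad\mathrm{Re}\,\lambda\le0.
\end{equation}
With Parseval's identity, it gives $\E|\zeta_t(x)-\zeta_s(x)|^2\le v(t-s)+vs(t-s)^2\|\A\|_\infty^2$ for $s\le t$. By (K), each $\zeta(x)$ has a continuous version with $\E\sup_{t\le T}|\zeta_t(x)|<\infty$. This expectation does not depend on $x$, so $\sum_x(1+|x|)^{-3}\sup_{t\le T}|\zeta_t(x)|$ has finite mean.
\end{proof}

\section{Statement of the main theorem}\label{sec:setup}
For $\delta\in(0,1)$, let $\mu^\delta\in\ell_1(\Z^2)$ and let $\xi^\delta$ be the process of Section~\ref{sec:lattice} with $\mu=\mu^\delta$. With the floor function taken coordinatewise, define
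\begin{equation}\label{def:X}
X^\delta_t(\phi)=\int_{\R^2}\xi^\delta_{t/\delta}\big(\lfloor\delta^{-1}Ut+\delta^{-1/2}V^{-1}z\rfloor\big)\phi(z)\,\d z,\qquad\phi\in\S.
\end{equation}
Write $\sigma=\sqrt{v\det V}$, and note that $\det V>0$.

\begin{thm}[Main theorem; Chen \cite{Chen}]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that, for some $\mu^0\in\S'$,
\begin{equation}\label{IC}
\nu^\delta(\phi):=\delta\sum_{x\in\Z^2}\mu^\delta(x)\,\phi(\delta^{1/2}Vx)\xrightarrow[\delta\to0+]{}\mu^0(\phi),\qquad\forall\,\phi\in\S.
\end{equation}
Then, as $\delta\to0+$, $X^\delta$ converges in distribution in $C(\R_+,\S')$ to the pathwise unique solution $X^0$ of
\begin{equation}\label{SHE}
\frac{\partial X^0}{\partial t}=\frac{\Delta X^0}2+\sigma\dot W,\qquad X^0_0=(\det V)\,\mu^0,
\end{equation}
where $\dot W$ is a space-time white noise on $\R_+\times\R^2$.
\end{thm}

Equation \eqref{SHE} has its usual weak meaning. The noise, integrated in time, is a continuous centered Gaussian process $W$ in $\S'$ with $\E[W_s(\phi)W_t(\psi)]=(s\wedge t)(\phi,\psi)$. A solution is a continuous process $X$ in $\S'$ such that, almost surely,
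\begin{equation}\label{weak}
X_t(\phi)=(\det V)\,\mu^0(\phi)+\int_0^tX_s(\tfrac12\Delta\phi)\,\d s+\sigma W_t(\phi),\qquad\forall\,t\ge0,\ \phi\in\S.
\end{equation}

The \emph{deterministic part} of $X^\delta$ is $Y^\delta_t(\phi)=\E[X^\delta_t(\phi)]$, and the \emph{stochastic part} is $Z^\delta=X^\delta-Y^\delta$. The limiting mean and covariance will be
\begin{equation}\label{target}
Y^0_t(\phi)=(\det V)\,\mu^0(P_t\phi),\qquad\kappa(s,\phi;t,\psi)=\sigma^2\int_0^{s\wedge t}(P_{s-r}\phi,P_{t-r}\psi)\,\d r.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:main} from Sections~\ref{sec:noise}--\ref{sec:limit}.}
Take any sequence $\delta_n\to0+$. Each $X^{\delta_n}$ is a continuous Gaussian process in $\S'$ (Lemma~\ref{lem:paths}). The processes $Z^{\delta_n}(\phi)$ are tight and the covariances converge to $\kappa$ (Proposition~\ref{prop:Z}). The means $Y^{\delta_n}(\phi)$ converge locally uniformly to $Y^0(\phi)$ (Proposition~\ref{prop:Y}). Hence (M) applies. The limit is the continuous Gaussian process with mean $Y^0$ and covariance $\kappa$, whatever the sequence. By Proposition~\ref{prop:limit}, it is the pathwise unique solution of \eqref{SHE}.\hfill$\blacksquare$

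\section{Convergence of the stochastic parts}\label{sec:noise}

\subsection{Moving cells}
For $t\ge0$ and $x\in\Z^2$, define
\[
h^\delta_t(x)=\delta^{1/2}V(x-\delta^{-1}Ut),\qquad I^\delta_t(x)=h^\delta_t(x)+\delta^{1/2}V[0,1)^2.
\]
The cell $I^\delta_t(x)$ is the set of $z$ for which the floor in \eqref{def:X} equals $x$. For each $t$, the cells partition $\R^2$ into parallelograms of area $\delta\det V$, and
\begin{equation}\label{cellsum}
X^\delta_t(\phi)=\sum_x\xi^\delta_{t/\delta}(x)\int_{I^\delta_t(x)}\phi .
\end{equation}

\begin{lem}\label{lem:paths}
The process $X^\delta$ is Gaussian and almost surely has paths in $C(\R_+,\S')$. Its mean and covariance can be computed from \eqref{cellsum} term by term.
\end{lem}
\begin{proof}
For fixed $\delta$ and $T$, there is a constant $K$ such that
\[
\sup_{t\le T}\int_{I^\delta_t(x)}|\phi|\le K(1+|x|)^{-6}\sup_z(1+|z|)^6|\phi(z)|.
\]
So, on the event of Lemma~\ref{lem:growth}, \eqref{cellsum} defines tempered distributions, and for each $\phi$ it is a locally uniformly convergent series of continuous functions of $t$. By (BS), the path is continuous in $\S'$. The series also converges absolutely in $L_2(\P)$, since $\sup_x\E[\xi^\delta_{t/\delta}(x)^2]<\infty$. This gives the other assertions.
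\end{proof}

Now define
\begin{equation}\label{def:S}
S^\delta_t\phi(z)=\sum_xp_{t/\delta}(x)\,\phi\big(z+h^\delta_t(x)\big).
\end{equation}
The series converges uniformly and in $L_1(\R^2)$. The next identity is the key to the proof.

\begin{lem}\label{lem:key}
For all $r,t\ge0$, $w\in\Z^2$ and $\phi\in\S$,
\begin{equation}\label{key}
\sum_xp_{t/\delta}(x-w)\int_{I^\delta_{r+t}(x)}\phi=\int_{I^\delta_r(w)}S^\delta_t\phi .
\end{equation}
\end{lem}
\begin{proof}
Since $h^\delta_t(x)$ is linear in $(t,x)$, we have $I^\delta_{r+t}(w+x)=I^\delta_r(w)+h^\delta_t(x)$. Replace $x$ by $w+x$ on the left of \eqref{key} and translate each integral back to $I^\delta_r(w)$.
\end{proof}

\subsection{Convergence of the multipliers}

\begin{lem}\label{lem:S}
Let $\phi\in\S$. Then $S^\delta_t\phi\in\S$, and the following statements hold.
\begin{enumerate}
\item[\rm(1)] $\|S^\delta_t\phi\|\le\|\phi\|$ and $\|S^\delta_t\phi-S^\delta_s\phi\|\le K|t-s|\,\|\Delta\phi\|$, where $K=\frac12\sum_x|a(x)|\,|Vx|^2$.
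\item[\rm(2)] If $\delta_n\to0+$ and $t_n\to t$, then $S^{\delta_n}_{t_n}\phi\to P_t\phi$ in $\S$.
\end{enumerate}
\end{lem}
\begin{proof}
Translation by $h$ multiplies the Fourier transform $\widehat\phi(k)=\int e^{-\i\langle k,z\rangle}\phi(z)\,\d z$ by $e^{\i\langle k,h\rangle}$. So \eqref{def:S} gives $\widehat{S^\delta_t\phi}=e^{t\lambda_\delta}\widehat\phi$, where
\[
\lambda_\delta(k)=\delta^{-1}\A(-\delta^{1/2}Vk)-\i\delta^{-1/2}\langle Vk,U\rangle .
\]
By Assumption~\ref{ass}~(4), $\mathrm{Re}\,\lambda_\delta\le0$. The first two identities in \eqref{moments} and Taylor's formula give
\begin{align}
\lambda_\delta(k)&=\delta^{-1}\sum_xa(x)\Big(e^{\i\delta^{1/2}\langle k,Vx\rangle}-1-\i\delta^{1/2}\langle k,Vx\rangle\Big)\notag\\
&=-\sum_xa(x)\langle k,Vx\rangle^2\int_0^1(1-\theta)\,e^{\i\theta\delta^{1/2}\langle k,Vx\rangle}\,\d\theta.\label{taylor}
\end{align}
Hence $|\lambda_\delta(k)|\le K|k|^2$, and (1) follows from \eqref{exp} and Plancherel's identity.

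Formula \eqref{taylor} defines $\lambda_\delta$ for all $\delta\in[0,1]$. By the last identity in \eqref{moments}, $\lambda_0(k)=-|k|^2/2$, so $e^{t\lambda_0}$ is the multiplier of $P_t$. By Assumption~\ref{ass}~(1), we may differentiate \eqref{taylor} termwise. Each derivative $\partial_k^\alpha\lambda_\delta(k)$ is then jointly continuous on $[0,1]\times\R^2$ and bounded by $K_\alpha(1+|k|^2)$.

Every $k$-derivative of $e^{t\lambda_\delta}$ equals $e^{t\lambda_\delta}$ times a polynomial in $t$ and the derivatives of $\lambda_\delta$, and $|e^{t\lambda_\delta}|\le1$. Therefore, for all multi-indices $\alpha,\beta$, the function $k^\beta\partial_k^\alpha(e^{t\lambda_\delta}\widehat\phi\,)$ is jointly continuous in $(\delta,t,k)$ and tends to zero as $|k|\to\infty$, uniformly for $(\delta,t)\in[0,1]\times[0,T]$. It follows that $(\delta,t)\mapsto e^{t\lambda_\delta}\widehat\phi$ is a continuous map into the complex Schwartz space. Fourier inversion gives $S^\delta_t\phi\in\S$ and (2).
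\end{proof}

\subsection{Covariances and tightness}
Let $\Pi^\delta_r$ replace a function by its average on each cell $I^\delta_r(w)$. This is an orthogonal projection in $L_2(\R^2)$, and
\begin{equation}\label{proj}
(\Pi^\delta_rf,\Pi^\delta_rg)=\frac1{\delta\det V}\sum_w\int_{I^\delta_r(w)}f\int_{I^\delta_r(w)}g .
\end{equation}
The diameters of the cells tend to zero with $\delta$. Hence $\Pi^\delta_rf\to f$ in $L_2$ for continuous $f$ with compact support, and by density for all $f\in L_2$.

\begin{prop}\label{prop:Z}
For $s\le t$ and $\phi,\psi\in\S$,
\begin{equation}\label{covZ}
\E[Z^\delta_s(\phi)Z^\delta_t(\psi)]=\sigma^2\int_0^s\big(\Pi^\delta_rS^\delta_{s-r}\phi,\;\Pi^\delta_rS^\delta_{t-r}\psi\big)\,\d r .
\end{equation}
This converges to $\kappa(s,\phi;t,\psi)$ as $\delta\to0+$, and $\{Z^\delta(\phi)\}_{\delta\in(0,1)}$ is tight in $C(\R_+,\R)$.
\end{prop}
\begin{proof}
Insert \eqref{cov} into \eqref{cellsum} and rescale the time integral by $\delta$. The left side of \eqref{covZ} becomes
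\[
\frac v\delta\int_0^s\sum_w\Big(\sum_xp_{(s-r)/\delta}(x-w)\int_{I^\delta_s(x)}\phi\Big)\Big(\sum_yp_{(t-r)/\delta}(y-w)\int_{I^\delta_t(y)}\psi\Big)\,\d r .
\]
The rearrangement is justified because the triple sum of absolute values is at most $\|\phi\|_{L_1}\|\psi\|_{L_1}$, by the Cauchy--Schwarz inequality in $w$. By \eqref{key}, the two brackets are the integrals of $S^\delta_{s-r}\phi$ and $S^\delta_{t-r}\psi$ over the same cell $I^\delta_r(w)$. Now \eqref{proj} gives \eqref{covZ}.

Next, for fixed $r\le t$, Lemma~\ref{lem:S}~(2) shows that
\[
\|\Pi^\delta_rS^\delta_{t-r}\psi-P_{t-r}\psi\|\le\|S^\delta_{t-r}\psi-P_{t-r}\psi\|+\|\Pi^\delta_rP_{t-r}\psi-P_{t-r}\psi\|\xrightarrow[\delta\to0+]{}0,
\]
and likewise for $(s,\phi)$. The integrand in \eqref{covZ} is bounded by $\|\phi\|\,\|\psi\|$, so the covariance converges to $\kappa$ by dominated convergence.

Finally, \eqref{covZ} and Lemma~\ref{lem:S}~(1) give
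\begin{align*}
\E|Z^\delta_t(\phi)-Z^\delta_s(\phi)|^2&=\sigma^2\int_s^t\|\Pi^\delta_rS^\delta_{t-r}\phi\|^2\,\d r+\sigma^2\int_0^s\big\|\Pi^\delta_r\big(S^\delta_{t-r}\phi-S^\delta_{s-r}\phi\big)\big\|^2\,\d r\\
&\le\sigma^2(t-s)\|\phi\|^2+\sigma^2K^2s(t-s)^2\|\Delta\phi\|^2 .
\end{align*}
The bound does not depend on $\delta$, and $Z^\delta_0=0$. Tightness follows from (K).
\end{proof}

\section{Convergence of the deterministic parts}\label{sec:drift}

\begin{prop}\label{prop:Y}
Under \eqref{IC}, $Y^\delta(\phi)\to Y^0(\phi)$ in $C(\R_+,\R)$ as $\delta\to0+$, for every $\phi\in\S$.
\end{prop}
\begin{proof}
Insert \eqref{mean} into \eqref{cellsum}. The double sum converges absolutely because $\mu^\delta\in\ell_1$ and $|p_{t/\delta}|\le1$. By \eqref{key} with $r=0$,
\begin{equation}\label{meanY}
Y^\delta_t(\phi)=\sum_w\mu^\delta(w)\int_{I^\delta_0(w)}S^\delta_t\phi=(\det V)\,\nu^\delta(\psi^\delta_t),
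\end{equation}
where
\[
\psi^\delta_t(z)=\int_{[0,1)^2}(S^\delta_t\phi)(z+\delta^{1/2}Vu)\,\d u .
\]
Let $\delta_n\to0+$ and $t_n\to t$. Translation $(h,f)\mapsto f(\cdot+h)$ is jointly continuous from $\R^2\times\S$ to $\S$, so Lemma~\ref{lem:S}~(2) gives $\psi^{\delta_n}_{t_n}\to P_t\phi$ in $\S$. Each $\nu^{\delta_n}$ is a finite signed measure, hence belongs to $\S'$. By \eqref{IC} and (BS),
\[
Y^{\delta_n}_{t_n}(\phi)\longrightarrow(\det V)\,\mu^0(P_t\phi)=Y^0_t(\phi).
\]
Since the sequences are arbitrary and $Y^0(\phi)$ is continuous, the convergence is locally uniform.
\end{proof}

\section{Characterization of the limit}\label{sec:limit}
The next result is standard (compare \cite{HS} and \cite[Chapter~5]{Walsh}). We include a proof for completeness.

\begin{prop}\label{prop:limit}
A continuous Gaussian process $X^0$ in $\S'$ with mean and covariance \eqref{target} solves \eqref{SHE} for some white noise. Solutions of \eqref{SHE} are unique both pathwise and in law.
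\end{prop}
\begin{proof}
The map $t\mapsto P_t\phi$ is continuously differentiable in $\S$, and
\begin{equation}\label{heat}
P_{t-r}\phi-\int_r^tP_{s-r}(\tfrac12\Delta\phi)\,\d s=\phi,\qquad0\le r\le t.
\end{equation}
Define $W$ by \eqref{weak} with $X=X^0$. Then $W$ is Gaussian, and it is a continuous process in $\S'$ by (BS). It is centered by \eqref{heat} with $r=0$. By \eqref{target}, the assignment
\[
\sigma^{-1}\big(X^0_t(\phi)-Y^0_t(\phi)\big)\longmapsto\1_{[0,t]}(r)\,P_{t-r}\phi(z)
\]
extends to a linear isometry from a closed subspace of $L_2(\P)$ into $L_2(\R_+\times\R^2,\d r\,\d z)$. By \eqref{heat}, this isometry sends $W_t(\phi)$ to $\1_{[0,t]}(r)\phi(z)$. Thus $W$ has the covariance of white noise, and $X^0$ is a solution.

Now let $X$ be any solution, with noise $W$, and put $D=X-\sigma W$. By \eqref{weak}, $\frac{\d}{\d s}D_s(\psi)=X_s(\frac12\Delta\psi)$ for all $\psi\in\S$. The product rule, which is valid by (BS), gives
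\[
\frac{\d}{\d s}D_s(P_{t-s}\phi)=X_s(\tfrac12\Delta P_{t-s}\phi)-D_s(\tfrac12\Delta P_{t-s}\phi)=\sigma W_s(\tfrac12\Delta P_{t-s}\phi).
\]
Integrating over $s\in[0,t]$, we obtain
\[
X_t(\phi)=Y^0_t(\phi)+\sigma W_t(\phi)+\sigma\int_0^tW_s(\tfrac12\Delta P_{t-s}\phi)\,\d s .
\]
So $X_t$ is a fixed function of $(W_s)_{s\le t}$. In particular, $X$ is adapted to its noise, and both kinds of uniqueness hold.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}[Exact dynamics]
The introduction of \cite{Chen} leaves open whether $X^\delta$ has useful exact dynamics. By \eqref{covZ} and \eqref{meanY}, it has the same finite-dimensional distributions as
\[
X^\delta_0(S^\delta_t\phi)+\sigma\int_0^t\!\int_{\R^2}\big(\Pi^\delta_rS^\delta_{t-r}\phi\big)(z)\,W(\d r,\d z).
\]
This is the mild form of a linear equation with a time-independent, translation-invariant drift, driven by white noise averaged over the moving cells.
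\end{rmk}

\begin{rmk}[Other dimensions]
The same proof works on $\Z^d$ for every $d\ge1$. Multiply \eqref{def:X} by $\delta^{(2-d)/4}$ and replace the prefactor $\delta$ in \eqref{IC} by $\delta^{(2+d)/4}$. The cells now have volume $\delta^{d/2}\det V$, so \eqref{covZ} and the identity $Y^\delta_t(\phi)=(\det V)\nu^\delta(\psi^\delta_t)$ are unchanged. The exponents $3$ and $6$ in Lemmas~\ref{lem:growth} and~\ref{lem:paths} become $d+1$ and $2d+2$.
\end{rmk}

\section{List of frequent notations}\label{sec:notation}
\noindent $U$, $V$: the characteristic velocity and the matrix $\sqrt{-Q^{-1}}$; see \eqref{moments}.\\
$\sigma$: the noise coefficient $\sqrt{v\det V}$ in \eqref{SHE}.\\
$p_t$: the kernel of $e^{tA}$ on $\Z^2$.\\
$X^\delta$, $Y^\delta$, $Z^\delta$: the rescaled process \eqref{def:X}, its mean, and its centered part.\\
$\nu^\delta$: the rescaled initial condition in \eqref{IC}.\\
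$I^\delta_t(x)$, $h^\delta_t(x)$: the cell of the site $x$ at time $t$, and its corner.\\
$\Pi^\delta_t$: the projection that averages over the cells at time $t$; see \eqref{proj}.\\
$S^\delta_t$, $\lambda_\delta$: the operator \eqref{def:S} and the exponent \eqref{taylor} of its multiplier.

\begin{thebibliography}{99}

\bibitem{BCT} A.~Borodin, I.~Corwin and F.~L.~Toninelli. Stochastic heat equation limit of a $(2+1)$d growth model. \emph{Comm. Math. Phys.} {\bf 350} (2017), 957--984.

\bibitem{Chen} Y.-T.~Chen. Rescaled Whittaker driven stochastic differential equations converge to the additive stochastic heat equation. arXiv:1802.05346 (2018); \emph{Electron. J. Probab.} {\bf 24} (2019), no.~36, 1--33. Statement numbers refer to the arXiv version of February 2018.

\bibitem{Chen2} Y.-T.~Chen. Convergences of the rescaled Whittaker stochastic differential equations and independent sums. \emph{Ann. Appl. Probab.} {\bf 32} (2022), 2914--2966.

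\bibitem{CT} I.~Corwin and F.~L.~Toninelli. Stationary measure of the driven two-dimensional $q$-Whittaker particle system on the torus. \emph{Electron. Commun. Probab.} {\bf 21} (2016), no.~44.

\bibitem{FM} C.~A.~Fonseca-Mora. Tightness and weak convergence in the topology of local uniform convergence for stochastic processes in the dual of a nuclear space. arXiv:2312.04612 (2023).

\bibitem{Funaki} T.~Funaki. Random motion of strings and related stochastic evolution equations. \emph{Nagoya Math. J.} {\bf 89} (1983), 129--193.

\bibitem{Gyongy} I.~Gy\"ongy. Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I. \emph{Potential Anal.} {\bf 9} (1998), 1--25.

\bibitem{HS} R.~A.~Holley and D.~W.~Stroock. Generalized Ornstein--Uhlenbeck processes and infinite particle branching Brownian motions. \emph{Publ. Res. Inst. Math. Sci.} {\bf 14} (1978), 741--788.

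\bibitem{JKM} M.~Joseph, D.~Khoshnevisan and C.~Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. \emph{Ann. Probab.} {\bf 45} (2017), 377--403.

\bibitem{Mitoma} I.~Mitoma. Tightness of probabilities on $C([0,1];\S')$ and $D([0,1];\S')$. \emph{Ann. Probab.} {\bf 11} (1983), 989--999.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem{Treves} F.~Tr\`eves. \emph{Topological Vector Spaces, Distributions and Kernels}. Academic Press, 1967.

\bibitem{Walsh} J.~B.~Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. {\bf 1180}, 265--439. Springer, 1986.

\bibitem{Wolf} D.~E.~Wolf. Kinetic roughening of vicinal surfaces. \emph{Phys. Rev. Lett.} {\bf 67} (1991), 1783--1786.

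\end{thebibliography}
\end{document}
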